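\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\bo}{\mathbf{1}}
\newcommand{\bt}{\mathbf{2}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf Classification of braided Poincar\'e groups}
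\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum Lorentz group $H$ is shown to be the homogeneous part of a braided
Poincar\'e group if and only if $|q|=1$. The braiding may be any one which
respects the degree in the translations, and the commutation relations may be
inhomogeneous. For $q\neq\pm1$, roots of unity included, we find all such
groups. Over each $H$ with $|q|=1$ they form two families, each labelled by a
non-zero complex number, and inhomogeneous terms can always be removed.
\end{abstract}

\section{Introduction}

The quantum Lorentz groups were listed by Woronowicz and Zakrzewski \cite{WZ}.
Podle\'s and Woronowicz \cite{PW,PW1} asked which of them extend to a quantum
Poincar\'e group without dilatations, and found that only certain ones with
$q=\pm1$ do. For other values of $q$ one has to give something up. Majid
\cite{Ma} adds a dilaton and, for real $q$, changes the axioms for the star
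operation \cite{Ma1}. Alternatively one may keep the star operation and let
the whole group be braided. This was done by Zakrzewski for some orthogonal
groups \cite{Z1} and for $SL(2,\C)$ \cite{Z}; related constructions without
the star operation are due to Drabant \cite{Dr}.

The closest predecessor of the present paper is \cite{Z}. It produces braided
Poincar\'e groups labelled by $|q|=1$ and $t>0$, and finds an obstruction for
real $q\ne\pm1$. Both conclusions are reached within an ansatz. The relations
are homogeneous and of a prescribed shape, the Lorentz coordinates have trivial
braiding with everything, and the translations are braided by a constant
matrix, which is eventually taken to be scalar. Only some of the Lorentz groups
of \cite{WZ} are considered.

Here we start from axioms instead, namely those of \cite{PW} with the flip
replaced by an unknown braiding, and we admit every quantum Lorentz group. We
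prove that a braided Poincar\'e group over $H$ exists exactly when $|q|=1$. In
particular there is none over the $q$-deformation containing $SU_q(2)$, while
there is one over each Lorentz group with $q=\pm1$, including those excluded in
\cite{PW}. For $q\neq\pm1$ we obtain the complete list. It is longer than the
list in \cite{Z}: the parameter $t$ may also be negative or imaginary, and there
is a new parameter $\lambda\in\C\setminus\{0\}$, equal to $\pm1$ in \cite{Z}.
For $\lambda\neq\pm1$ the braiding of the translations is not scalar, and it
involves the Lorentz coordinates as well. On the other hand, the inhomogeneous
terms which account for most of the variety in \cite{PW} do not occur: the
braiding forces them to be trivial.

Three limitations should be stated. We assume that the braiding does not raise
the degree in the translations in either factor. For $q=\pm1$ we determine the
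leading terms of all relations, but the lower order terms only outside an
exceptional case, which contains the unbraided problem of \cite{PW}. Finally,
we work with $*$-algebras of polynomials and make no claim about
$C^*$-algebras.

The matrices $T$, $W$ and $P^{(-)}$ used below come from \cite{PW,Z}. The way
of extracting cross relations from the comultiplication is adapted from
\cite{PW1}, and the spectral condition on $W$ is that of \cite{Z1,Z}. Our
braidings are of a standard kind, given by a grading and an automorphism; a
grading is used in a similar way for the braided $SU(2)$ groups of \cite{KMRW}.

Sections 2 and 3 collect what we need about the Lorentz groups and the
Minkowski algebra. In Section 4 we form crossed products depending on a
character of the Lorentz algebra, and in Section 5 we make them into braided
groups. Section 6 contains the classification and Section 7 the explicit
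relations. Four proofs are deferred to the Appendix.

\section{Lorentz groups and their representations}

The Hopf $*$-algebra $\cA$ of a quantum Lorentz group $H$ is generated by the
entries of a $2\times2$ matrix $u$, with $\Delta u^A_B=u^A_C\ot u^C_B$ and
\begin{equation}\label{lor}
u_1u_2E=E,\qquad E'u_1u_2=E',\qquad Xu_1\ov u_2=\ov u_1u_2X .
\end{equation}
Here $\ov u$ is the entrywise adjoint of $u$, subscripts number the tensor
legs, and repeated indices are summed. We write $\tau$ for the flip. The
possible data are as follows (\cite{WZ}; see also \cite[Section 2]{PW}). Either
\[
E=e_1\ot e_2-q\,e_2\ot e_1,\qquad E'=e^2\ot e^1-q^{-1}e^1\ot e^2,
\qquad q\in\C\setminus\{0,i,-i\},
\]
or $E=e_1\ot e_2-e_2\ot e_1+e_1\ot e_1$ and
$E'=e^2\ot e^1-e^1\ot e^2+e^2\ot e^2$. In the latter, Jordanian, case we put
$q=1$. As $2\times 2$ matrices $E$ and $E'$ are mutually inverse, and
$E'E=-(q+q^{-1})\neq0$. The map
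$X\colon\C^2\ot\ov{\C^2}\to\ov{\C^2}\ot\C^2$ is invertible and can be
normalized so that
\begin{equation}\label{X}
X_{12}X_{23}E_{12}=E_{23},\qquad \tau\ov X\tau=\omega^{-1}X,\qquad\omega^4=1 .
\end{equation}
(The number $\omega$ is called $\beta$ in \cite{PW}.) We set
\[
e=EE',\qquad \cP=-(q+q^{-1})^{-1}e,\qquad \cP'=I-\cP ,
\]
and for the conjugate objects $\wt E=\tau\ov E$, $\wt e=\tau\ov e\tau$,
$\cQ=\tau\ov\cP\tau$, $\cQ'=I-\cQ$. We denote by $\Mor(v,w)$ the space of
matrices $M$ with $Mv=wM$, and we put $h=u_1\ov u_2$.

Let $\cA_{\rm hol}$ be the subalgebra generated by the entries of $u$. By
\cite[Proposition 4.1]{WZ}, it is defined by the first two relations in
(\ref{lor}), and the multiplication
$\cA_{\rm hol}\ot(\cA_{\rm hol})^*\to\cA$ is bijective. It is thus an
isomorphism of coalgebras. Over $\cA_{\rm hol}$, the representation $u$ and the
3-dimensional summand of $u\ot u$ are irreducible, the only 1-dimensional
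representation is the trivial one, and it has no non-split extension by itself.
(See \cite{PaW} for the standard $E$, and \cite[Section 2]{PW} for the
Jordanian one.) This gives the first two of the following facts; the third is
clear from (\ref{lor}). All three hold also at roots of unity.
\begin{enumerate}
\item[(A1)] The representations $u$, $\ov u$, $h$ are irreducible and
self-dual. We have $u\ot h\simeq h\ot u\simeq\ov u\oplus v$ and
$\ov u\ot h\simeq u\oplus v'$, with $v$, $v'$ irreducible of dimension 6. The
square $h\ot h$ is a sum of four inequivalent irreducible representations, of
dimensions $9,3,3,1$.
\item[(A2)] The only group-like element of $\cA$ is $1$, and the only primitive
element is $0$.
\item[(A3)] $\cA$ is the direct sum of subcoalgebras $\cA_{ij}$,
$i,j\in\{0,1\}$, spanned by the monomials whose degrees in $u$ and $\ov u$ have
parities $i$ and $j$.
\end{enumerate}

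In the range which turns out to matter, $X$ has a simple form.

\begin{Prop}\label{diag}
Let $|q|=1$ and $q\neq\pm1$. Then
$X(e_A\ot\ov{e_B})=z_{AB}\,\ov{e_B}\ot e_A$, where
\begin{equation}\label{z}
z_{11}=z,\quad z_{12}=z/t,\quad z_{21}=1/z,\quad z_{22}=t/z,
\qquad z^2=\ov t,\quad t^4>0 ,
\end{equation}
and $\omega=|t|/t$. Every such $X$ satisfies (\ref{X}).
\end{Prop}

This is implicit in the list of \cite{WZ}. A direct proof is given in
Section~\ref{apX}.

\section{The Minkowski algebra}

We use the basis of Pauli matrices in $\C^2\ot\ov{\C^2}$, with indices
$j,k,\ldots\in\{0,1,2,3\}$. In this basis the entries $h^j_k$ are self-adjoint.
As in \cite{Z}, a bold subscript denotes a 4-dimensional leg. A column of four
elements $x^j$ is also written $(x^{A\ov B})$, and $(x^j)^*=x^j$ means
$(x^{A\ov B})^*=x^{B\ov A}$.

The projections onto the four summands of $h\ot h$ are
\[
P^{(9)}=X_{23}(\cP'\ot\cQ')X_{23}^{-1},\qquad
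P^{(1)}=X_{23}(\cP\ot\cQ)X_{23}^{-1},
\]
and the two terms of
\[
P^{(-)}=X_{23}(\cP'\ot\cQ+\cP\ot\cQ')X_{23}^{-1}.
\]
Call a space $\cK$ of row vectors $\kappa=(\kappa_{jk})$ \emph{invariant} if
$\cK h_\bo h_\bt\subset\cA\ot\cK$. By (A1), the row space of $P^{(-)}$ is the
only invariant space of dimension 6. The map $\kappa\mapsto\ov\kappa\tau$ takes
invariant spaces to invariant spaces, so it preserves this one. Hence the
relations
\begin{equation}\label{mink}
P^{(-)}x_\bo x_\bt=0
\end{equation}
define a graded $*$-algebra $\cC=\bigoplus_n\cC_n$ with self-adjoint generators
$x^j$.

\begin{Prop}\label{pbw}
If $|q|=1$, then $\dim\cC_n=\binom{n+3}{3}$ for every $n$ and every $X$.
\end{Prop}

For $X$ as in (\ref{z}) with $t>0$ this is in \cite{Z}. A proof which does not
depend on $X$ is given in Section~\ref{apC}.

\section{Crossed products twisted by a character}

Choose $p\in\C$ with $p^2=q$ or $p^2=q^{-1}$, and put
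\[
S=pI+p^{-1}e=p\cP'-p^{-3}\cP,\qquad
\wt S=\tau\ov S^{\,-1}\tau=\ov p^{\,-1}\cQ'-\ov p^{\,3}\cQ ,
\]
\[
T=X_{23}S_{12}\in\Mor(u\ot h,h\ot u),\qquad
\wt T=\omega\,\wt S_{23}X_{12}^{-1}\in\Mor(\ov u\ot h,h\ot\ov u),
\]
\[
W=T_{123}\wt T_{234}=\omega\,X_{23}S_{12}\wt S_{34}X_{23}^{-1}.
\]
On the two 3-dimensional summands of $h\ot h$ the matrix $W$ has the
eigenvalues
\begin{equation}\label{eig}
-\omega\,p\,\ov p^{\,3}\qquad\mbox{and}\qquad-\omega\,p^{-3}\,\ov p^{\,-1}.
\end{equation}
They coincide exactly when $|q|=1$. In that case
\begin{equation}\label{spec}
W=\sigma\bigl(p^4P^{(9)}-P^{(-)}+p^{-4}P^{(1)}\bigr),\qquad
\sigma=\omega p^{-2},
\end{equation}
and $P^{(-)}$ is a polynomial in $W$, because $p^4=q^{\pm2}\neq-1$.

We use the Sweedler notation $\Delta a=a_{(1)}\ot a_{(2)}$.

\begin{Lem}\label{f}
There is a unital homomorphism $f\colon\cA\to M_4(\C)$ with
$f^j_k(u^C_D)=T^{jC}_{Dk}$ and $f^j_k(\ov u^C_D)=\wt T^{jC}_{Dk}$. It satisfies
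\begin{equation}\label{yd}
f(a_{(1)})\,a_{(2)}\,h=h\,a_{(1)}f(a_{(2)})\qquad(a\in\cA),
\end{equation}
and $W$ commutes with the matrices
$G(a)^{ij}_{kl}=f^j_l(a_{(1)})f^i_k(a_{(2)})$.
\end{Lem}

The lemma is essentially contained in \cite[Section 2]{PW}; see
Section~\ref{apf} for a proof.

Let $\chi\colon\cA\to\C$ be a unital homomorphism and $\chi^{-1}$ its
convolution inverse. Put
\[
U=\chi(u),\qquad\wt U=\chi(\ov u),\qquad L=\chi(h).
\]
We call $\chi$ \emph{admissible} if $\wt U=\ov U^{\,-1}$, or equivalently if
$\chi(a^*)=\ov{\chi^{-1}(a)}$ for all $a$. The counit $\eps$ is admissible. For
admissible $\chi$ define
\[
F(a)=f(a_{(1)})\,a_{(2)}\,\chi(a_{(3)}),\qquad
\theta(a)=\chi(a_{(1)})\,a_{(2)}\,\chi^{-1}(a_{(3)}).
\]
Then $F\colon\cA\to M_4(\cA)$ is a unital homomorphism and $\theta$ is an
automorphism of the Hopf algebra $\cA$. Moreover $\theta(h)=LhL^{-1}$,
$\ov L=L^{-1}$ and $\theta(a)^*=\theta^{-1}(a^*)$. We shall need the identities
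\begin{align}
(\id\ot\theta)\Delta F(a)&=F(a_{(1)})\ot a_{(2)},\label{F1}\\
\Delta F(a)\,(h\ot1)&=h\,a_{(1)}\ot F(a_{(2)}),\label{F2}\\
\theta(F(a))\,L&=L\,F(\theta(a)).\label{F3}
\end{align}
The first follows from the definitions and the second from (\ref{yd}). The two
sides of the third are $f(a_{(1)})\chi(a_{(2)})L\,a_{(3)}$ and
$L\chi(a_{(1)})f(a_{(2)})\,a_{(3)}$. They agree, as one sees by applying $\chi$
to (\ref{yd}).

Now let $|q|=1$. We denote by $\cB(p,\chi)$ the algebra generated by $\cA$ and
the $x^j$, subject to (\ref{mink}) and
\begin{equation}\label{cross}
x^ja=F^j_k(a)\,x^k\qquad(a\in\cA).
\end{equation}
It is enough to impose (\ref{cross}) on the generators, where it reads
\begin{equation}\label{crossgen}
x_{12}u_3=T\,(uU)_1x_{23},\qquad x_{12}\ov u_3=\wt T\,(\ov u\wt U)_1x_{23}.
\end{equation}
These give $x_\bo h_\bt=W(hL)_\bo x_\bt$. Replacing $(p,U,\wt U)$ by
$(-p,-U,-\wt U)$ changes none of $F$, $\theta$, $L$, $\sigma$. We call this the
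\emph{sign change}.

\begin{Prop}\label{alg}
The multiplication $\cA\ot\cC\to\cB(p,\chi)$ is bijective. The star operation
of $\cA$ extends to $\cB(p,\chi)$ with $(x^j)^*=x^j$.
\end{Prop}

\begin{proof}
If only (\ref{cross}) is imposed, we get the tensor algebra over $\cA$ of a
bimodule with left basis $x^j$. As a vector space it is
$\cA\ot\C\langle x\rangle$. In this algebra
\[
x_\bo x_\bt\,a=G(a_{(1)})\,a_{(2)}\,\chi(a_{(3)})\chi(a_{(4)})\,x_\bo x_\bt .
\]
By Lemma~\ref{f} and (\ref{spec}), $P^{(-)}$ commutes with the matrices $G(a)$.
So the ideal generated by the entries of $P^{(-)}x_\bo x_\bt$ is $\cA\ot J$,
where $J$ is the ideal they generate in $\C\langle x\rangle$. This proves the
first claim.

By (\ref{X}), the adjoint of the first relation in (\ref{crossgen}) is
\begin{equation}\label{adj}
\ov u_1x_{23}=\omega^{-1}X_{12}(\tau\ov S\tau)_{23}\,x_{12}(\ov u\ov U)_3 ,
\end{equation}
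which is equivalent to the second one. Thus the defining relations are stable
under the star operation.
\end{proof}

\section{Braided Poincar\'e groups --- existence for $|q|=1$}

Let $\cB$ be a unital $*$-algebra and $\Psi$ a linear map of $\cB\ot\cB$ into
itself. Write $b$ for $b\ot1$ and $b'$ for $1\ot b$. We say that $\Psi$ defines
a \emph{crossed product} $\cB\ot_\Psi\cB$ if $\cB\ot\cB$ has a structure of
unital $*$-algebra in which $b\mapsto b$ and $b\mapsto b'$ are unital
$*$-homomorphisms, $bc'=b\ot c$, and $b'c=\Psi(b\ot c)$.

\begin{Def}\label{def}
A \emph{braided Poincar\'e group over $H$} consists of a $*$-algebra $\cB$ and
maps $\Psi,\Delta,\eps$ with the following properties.
\begin{enumerate}
\item[(G1)] $\cB$ is generated by the unital $*$-subalgebra $\cA$ and
self-adjoint elements $x^0,\dots,x^3$. Let $\cB_n$ be the left $\cA$-module
generated by the monomials in $x$ of degree at most $n$. Then
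$x^j\cA\subset\cB_1$. One can select $\binom{m+3}{3}$ monomials in each degree
$m$ so that, for every $n$, the selected monomials of degree at most $n$ form a
basis of $\cB_n$.
\item[(G2)] $\Psi$ defines a crossed product, satisfies the braid equation, and
maps $\cB_m\ot\cB_n$ into $\cB_n\ot\cB_m$.
\item[(G3)] $(\cB,\Delta,\eps)$ is a coalgebra,
$(\eps\ot\id)\Psi=\id\ot\eps$, $(\id\ot\eps)\Psi=\eps\ot\id$, and
\begin{equation}\label{hex}
(\Delta\ot\id)\Psi=\Psi_{23}\Psi_{12}(\id\ot\Delta),\qquad
(\id\ot\Delta)\Psi=\Psi_{12}\Psi_{23}(\Delta\ot\id).
\end{equation}
\item[(G4)] $\Delta\colon\cB\to\cB\ot_\Psi\cB$ and $\eps$ are
$*$-homomorphisms extending the comultiplication and counit of $\cA$, and
$\Delta x=x+hx'$.
\end{enumerate}
An \emph{isomorphism over $H$} is a $*$-isomorphism which preserves $\Psi$,
$\Delta$ and $\cB_1$, and is the identity on $\cA$.
\end{Def}

Condition (G1) says that $\cB$ has the classical size; it does not prescribe
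any relations. Conditions (G2)--(G4) include the usual axioms of a braided
bialgebra \cite{Ta}, with the star operation treated as in \cite{Z}. An
antipode is not assumed.

\begin{Thm}\label{exist}
Let $H$ be any quantum Lorentz group with $|q|=1$. The formulas
\[
\Theta(a)=\theta(a)\quad(a\in\cA),\qquad\Theta(x)=\sigma Lx
\]
define an automorphism of the algebra $\cB(p,\chi)$. With the braiding
\begin{equation}\label{psi}
\Psi(b\ot c)=c\ot\Theta^n(b)\qquad(b\in\cB(p,\chi),\ c\in\cA\,\cC_n),
\end{equation}
$\cB(p,\chi)$ is a braided Poincar\'e group over $H$, and it has an antipode.
\end{Thm}

\begin{proof}
Property (G1) follows from Propositions \ref{pbw} and \ref{alg}. The map
$\Theta$ preserves (\ref{cross}) by (\ref{F3}). It preserves (\ref{mink})
because $P^{(-)}$ commutes with $L_\bo L_\bt=\chi(h_\bo h_\bt)$. Since
$|\sigma|=1$ and $\ov LL=I$, the identity $\Theta(\Theta(b)^*)=b^*$ holds on
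the generators, hence everywhere. So $\Theta$ is an automorphism preserving the
degree in $x$. It follows that (\ref{psi}) defines an associative product and
satisfies the braid equation. The relation $b'c=c\,\Theta^n(b)'$ is stable
under the star operation, as $\Theta^n(\Theta^n(b)^*)=b^*$. This proves (G2).

We check that $\Delta x=x+hx'$ respects the relations. By (\ref{F1}) and
(\ref{F2}),
\begin{align*}
\Delta F(a)\,\Delta x&=(\id\ot\theta)\bigl(\Delta F(a)\,(x\ot1)\bigr)
+\Delta F(a)\,(h\ot x)\\
&=F(a_{(1)})x\ot a_{(2)}+h\,a_{(1)}\ot F(a_{(2)})x=\Delta x\,\Delta a .
\end{align*}
(In the first line $\Delta F(a)\,(x\ot1)$ is the ordinary product of tensors.)
Next, $x_\bo h_\bt=W(hL)_\bo x_\bt$ and $x'^lx^k=\sigma x^k(Lx')^l$ give
\begin{equation}\label{DD}
\Delta x^j\,\Delta x^k=x^jx^k\ot1+h^j_lh^k_m\ot x^lx^m
+(W+\sigma I)^{jk}_{mn}\,(hL)^m_l\,x^n\ot x^l .
\end{equation}
All three terms are annihilated by $P^{(-)}$, the last one by (\ref{spec}).
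Hence $\Delta$ is a homomorphism. It preserves the star operation because $x'$
commutes with $h$. Put $\eps(x)=0$.

The maps $\Delta$ and $\eps$ preserve the degree. On generators, and therefore
everywhere, we have $\Delta\Theta=(\Theta\ot\Theta)\Delta$ and
$\eps\Theta=\eps$. This gives the compatibility with $\Psi$ required in (G3).
Consequently $\Delta\ot\id$ and $\id\ot\Delta$ are homomorphisms into the
triple crossed product, and $\eps\ot\id$, $\id\ot\eps$ are homomorphisms as
well. So the coalgebra axioms need only be checked on generators, where they
are evident.

Finally, extend the antipode of $\cA$ by zero in positive degrees. Its
convolution with $\id$, in either order, differs from the convolution unit by a
map vanishing on $\cA$. Such a map is locally nilpotent under convolution,
since the coalgebra is graded. Hence $\id$ is convolution invertible.
\end{proof}

For $q=\pm1$ and $\omega\neq q$ there is no unbraided Poincar\'e group
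\cite{PW}, but the theorem still applies. An example is $q=1$ with $X$ given by
(\ref{z}), $t<0$. There $\sigma=-1$.

\section{Arbitrary braiding --- the complete list}

\begin{Thm}\label{main}
Let $\cB$ be a braided Poincar\'e group over a quantum Lorentz group $H$.
\begin{enumerate}
\item[(a)] We have $|q|=1$. There is a pair $(p,\chi)$ such that the relations
(\ref{mink}), (\ref{cross}) and the formula (\ref{psi}) hold in $\cB$ modulo
terms of lower degree. Up to the sign change, this pair is unique and invariant
under isomorphisms over $H$.
\item[(b)] If $q\neq\pm1$, or if $\chi(u)^2\neq\pm I$, then $\cB$ is isomorphic
over $H$ to $\cB(p,\chi)$.
\end{enumerate}
\end{Thm}

Some restriction in (b) is necessary. The $\kappa$-Poincar\'e group, which is
among the groups of \cite{PW}, is non-commutative and has the leading terms of
the classical Poincar\'e group.

\begin{Cor}\label{cor}
A braided Poincar\'e group over $H$ exists if and only if $|q|=1$. Let $|q|=1$
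and $q\neq\pm1$, and fix a square root $q^{1/2}$. Then, up to isomorphism over
$H$, the braided Poincar\'e groups are exactly
\[
\cB(q^{1/2},\chi_\lambda)\quad\mbox{and}\quad\cB(q^{-1/2},\chi_\lambda),
\qquad\lambda\in\C\setminus\{0\},
\]
where $\chi_\lambda(u)=\diag(\lambda,\lambda^{-1})$. No two of them are
isomorphic over $H$.
\end{Cor}

\begin{proof}
For $q\neq\pm1$ the numerical solutions of $U_1U_2E=E$ are the matrices
$\diag(\lambda,\lambda^{-1})$. Since $X$ is as in Proposition~\ref{diag}, each
of them defines an admissible character. Now apply Theorems \ref{exist} and
\ref{main}.
\end{proof}

The rest of this section is the proof of Theorem~\ref{main}. For $c\in\C^4$ we
put $y_c=(I-h)c$. We write $y_k$ for the $k$-th column of $I-h$. The first step
is to find the shape of $\Psi$.

\begin{Lem}\label{shape}
\begin{enumerate}
\item[(i)] If $y\in\cB_1^{\,4}$ and $\Delta y=y\ot1+h\ot y$, then $y=sx+y_c$
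for some $s\in\C$ and $c\in\C^4$.
\item[(ii)] $b'a=ab'$ for all $a\in\cA$ and $b\in\cB$.
\item[(iii)] There are linear maps $\Theta,\Xi^k\colon\cB\to\cB$ such that
\begin{equation}\label{bx}
b'x=x\,\Theta(b)'+y_k\,\Xi^k(b)'\qquad(b\in\cB).
\end{equation}
The map $\Theta$ is an automorphism of $\cB$ as an algebra and as a coalgebra.
It preserves each $\cB_n$, and $\Theta(\Theta(b)^*)=b^*$.
\end{enumerate}
\end{Lem}

The proof is in Section~\ref{apPsi}. Part (ii) is a consequence of the
self-adjointness of $\Delta x$. In the next three subsections $\theta$ denotes
the restriction of $\Theta$ to $\cA$, and $F$ is defined by (\ref{Fphi}) below.
We shall see that they are the maps of Section~4.

\subsection{Cross relations}

By (G1),
\begin{equation}\label{Fphi}
xa=F(a)x+\varphi(a)\qquad(a\in\cA),
\end{equation}
where $F\colon\cA\to M_4(\cA)$ is a unital homomorphism and
$\varphi\colon\cA\to\cA^4$ is linear. By Lemma~\ref{shape}(ii),
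\begin{equation}\label{Dxa}
\Delta(xa)=xa_{(1)}\ot a_{(2)}+h\,a_{(1)}\ot xa_{(2)} .
\end{equation}
Apply $\Delta$ to (\ref{Fphi}) and compare the two sides modulo $\cA\ot\cA$,
using (\ref{bx}). The terms with $x$ in the first leg give (\ref{F1}), and
those with $x$ in the second leg give (\ref{F2}). Put $g=\eps\circ F$. Applying
$\eps\ot\id$ to (\ref{F1}) and $\id\ot\eps$ to (\ref{F2}), we get
\[
F(a)=g(a_{(1)})\,\theta^{-1}(a_{(2)}),\qquad
F(a)\,h=h\,a_{(1)}\,g(a_{(2)}).
\]
Let $v=\theta^{-1}(u)$ and $N^{jC}_{Dk}=g^j_k(u^C_D)$. The matrix $N$ is
invertible, because $u$ is. For the entries of $u$ the last two equations say
that
\[
x_{12}u_3\equiv Nv_1x_{23}\pmod\cA,\qquad N\in\Mor(v\ot h,h\ot u).
\]

By (A1), $\Mor(\ov u,v\ot h)\neq0$, hence $\Mor(\ov u\ot h,v)\neq0$. Since
$\dim v=2$, (A1) forces $v\simeq u$. So $v=U^{-1}uU$ for a numerical matrix
$U$. From $v_1v_2E=E$ we see that $U_1U_2E$ is an invariant vector of $u\ot u$.
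It is therefore proportional to $E$, and we rescale $U$ so that $U_1U_2E=E$.

Now $T:=NU_1^{-1}$ lies in $\Mor(u\ot h,h\ot u)$. By (A1) it equals
$X_{23}S_{12}$, where $S$ is a combination of $I$ and $e$. We have obtained the
first relation of (\ref{crossgen}) modulo $\cA$. Since $F$ respects
$u_1u_2E=E$, we must have $T_{123}T_{234}E_{12}=E_{34}$. By (\ref{kau}) in the
Appendix, this means that $S=pI+p^{-1}e$ with $p^2=q^{\pm1}$. Taking adjoints
as in (\ref{adj}), we obtain the second relation of (\ref{crossgen}) modulo
$\cA$, with $\wt U:=\ov U^{\,-1}$.

We claim that $u\mapsto U$, $\ov u\mapsto\wt U$ is a character. The matrix $U$
preserves $E$, hence also $E'$, and $\wt U$ preserves their conjugates. For the
remaining relation let $F_0(a)=f(a_{(1)})a_{(2)}$, with $f$ from Lemma~\ref{f}.
Then $F(u)=F_0(u)U$ and $F(\ov u)=F_0(\ov u)\wt U$. Both $F$ and $F_0$ respect
the third relation in (\ref{lor}), so
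\[
F_0(\ov u)_1F_0(u)_2\,XU_1\wt U_2=F_0(\ov u)_1F_0(u)_2\,\wt U_1U_2X .
\]
Cancelling the invertible factor proves the claim. The resulting character
$\chi$ is admissible. We have $\theta(u)=UuU^{-1}$, and
$\theta(\theta(u)^*)=\ov u$ gives $\theta(\ov u)=\wt U\ov u\wt U^{-1}$. Thus
$F$ and $\theta$ are the maps associated with $(p,\chi)$ in Section~4.

Since $\Theta$ is a coalgebra map and $\theta(h)=LhL^{-1}$,
Lemma~\ref{shape}(i) applies to $L^{-1}\Theta(x)$. Therefore
\begin{equation}\label{Thx}
\Theta(x)=L(sx+y_d)\qquad\mbox{for some }s\in\C,\ d\in\C^4 .
\end{equation}

\subsection{Quadratic relations}

Let $m_1,\dots,m_{10}$ be the selected monomials of degree 2, and write
$x^jx^k\equiv\sum_ra_rm_r$ modulo $\cB_1$, with $a_r\in\cA$. Apply $\Delta$ and
reduce the first leg modulo $\cB_1$. By (\ref{bx}) we get
\[
\sum_ra_rm_r\ot1\equiv\sum_r(a_r)_{(1)}m_r\ot\theta^2\bigl((a_r)_{(2)}\bigr).
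\]
Comparing the coefficients of $m_r$ and applying $\eps\ot\id$ gives
$\theta^2(a_r)=\eps(a_r)1$. So the $a_r$ are numbers, and
\[
\cK=\{\kappa:\ \kappa\,x_\bo x_\bt\in\cB_1\}
\]
has dimension $16-10=6$.

Let $\kappa\in\cK$. By (\ref{Dxa}), the element $\Delta(\kappa x_\bo x_\bt)$
lies in $\cB_1\ot\cA+\cA\ot\cB_1$. Reducing its second leg modulo $\cB_1$ gives
$\kappa\,h_\bo h_\bt\ot x_\bo x_\bt\equiv0$. Hence $\cK$ is invariant, and so
it is the row space of $P^{(-)}$.

Now reduce both legs modulo $\cA$. By (\ref{Fphi}), (\ref{bx}) and (\ref{Thx}),
only the last term of (\ref{DD}) survives, with $s$ in place of $\sigma$:
\[
\bigl(\kappa(W+sI)\bigr)_{mn}\,(hL)^m_l\,x^n\ot x^l\equiv0 .
\]
The entries of $hL$ are linearly independent, so $\kappa(W+sI)=0$. Thus both
eigenvalues (\ref{eig}) equal $-s$. This proves that $|q|=1$ and $s=\sigma$. We
have now found all the leading terms described in (a).

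The entries of $u$ are linearly independent, so $F(u)$ determines $T\ot U$.
Together with $U_1U_2E=E$, this determines $(p,\chi)$ up to the sign change. By
Lemma~\ref{shape}(i), an isomorphism over $H$ sends $x$ to a non-zero multiple
of $x$ plus some $y_c$. It therefore preserves $F$. This completes the proof of
(a).

\subsection{Lower order terms}

Assume the hypothesis of (b). For $c\in\C^4$ put $D_c(a)=y_c\,a-F(a)y_c$, and
define $D_k$ in the same way from $y_k$. We need two observations.

\emph{First, $D_c=0$ implies $c=0$.} The component of $D_c(u)=0$ in $\cA_{10}$
is
\[
c^ju^C_D=T^{jC}_{Bk}\,c^k\,(uU)^B_D .
\]
Suppose $c\neq0$. As the entries of $u$ are independent, $U$ must be scalar.
Hence $U=\pm I$ and $f(u^1_1)c=\pm c$. By hypothesis we then have $q\neq\pm1$,
so Proposition~\ref{diag} applies. It shows that $f(u^1_1)$ is diagonal in the
basis $e_A\ot\ov{e_B}$, with entries $z_{1B}\,p^{\pm1}$. Since $z_{1B}^8>0$ and
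$|p|=1$, such an entry can be $\pm1$ only if $p^8=1$. This means $q^4=1$, which
is excluded.

\emph{Second, $\Theta^2\neq\id$.} Otherwise $U^2$ commutes with $u$, so
$U^2=\pm I$. Then $\wt U^2=U^2$ and $L^2=I$. Now (\ref{Thx}) gives
$\sigma^2=1$, that is, $p^4=\omega^2=\pm1$. As $q^2\neq-1$, we get $q=\pm1$.
Together with $U^2=\pm I$, this contradicts the hypothesis.

Multiply (\ref{Fphi}) from the left by $b'$, and move $b'$ to the right using
Lemma~\ref{shape}. The result is
\begin{equation}\label{key}
\varphi(a)\ot\bigl(b-\Theta(b)\bigr)=D_k(a)\ot\Xi^k(b)
\qquad(a\in\cA,\ b\in\cB).
\end{equation}
Choose $b$ with $\Theta(b)\neq b$, and apply to the second leg a functional
equal to 1 on $b-\Theta(b)$. We find that $\varphi=D_c$ for some $c\in\C^4$.
Hence $x-y_c$ satisfies (\ref{crossgen}) exactly. By (\ref{adj}), so does its
adjoint $x-y_{\ov c}$. Therefore $D_{c-\ov c}=0$, and $c$ is real. We may thus
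replace $x$ by $x-y_c$. This preserves (G1)--(G4), and does not change $F$ or
$\Theta$.

We now have $\varphi=0$. Then (\ref{key}) and the first observation give
$\Xi^k=0$. Apply $\Theta$ to $xa=F(a)x$ and use (\ref{F3}) and (\ref{Thx}). This
gives $D_d(\theta(a))=0$ for all $a$, so $d=0$. Thus
\[
b'x=x\,\Theta(b)',\qquad\Theta(x)=\sigma Lx .
\]

Finally, for $\kappa\in\cK$ write $\kappa x_\bo x_\bt=r_1+r_0$, where
$r_1\in\sum_j\cA x^j$ and $r_0\in\cA$. Moving $b'$ through both sides, we get
\[
r_1\ot\bigl(\Theta^2(b)-\Theta(b)\bigr)+r_0\ot\bigl(\Theta^2(b)-b\bigr)=0 .
\]
The two terms vanish separately, by (G1). Since $\Theta^2\neq\id$, it follows
that $r_1=r_0=0$.

So there is a surjective $*$-homomorphism $\cB(p,\chi)\to\cB$ which is the
identity on $\cA$ and preserves $x$, $\Psi$ and $\Delta$. The selected
monomials of degree $n$ are independent in $\cB$, hence also in $\cC_n$. By
Proposition~\ref{pbw} they form a basis of $\cC_n$. By Proposition~\ref{alg},
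the homomorphism therefore maps an $\cA$-basis onto an $\cA$-basis. This
completes the proof of Theorem~\ref{main}. \qed

\section{Explicit relations}

We write out the groups of Corollary~\ref{cor}. Here $|q|=1$, $q\neq\pm1$, the
number $t$ is real or imaginary, and $p^2=q^{\pm1}$. Put $\lambda_1=\lambda$,
$\lambda_2=\lambda^{-1}$ and
\[
(x^{A\ov B})=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix},
\qquad\alpha^*=\alpha,\quad\delta^*=\delta,\quad\beta^*=\gamma .
\]
There is no summation in this section. Since $\cQ=\cP$, relation (\ref{mink})
says that $\cP\ot I-I\ot\cP$ annihilates the tensor with components
$z_{BC}^{-1}\,x^{A\ov C}x^{B\ov D}$ (indices in the order $A,B,C,D$). With
$\nu=\ov t/t=\pm1$, this reads
\begin{align*}
\alpha\beta&=qt\,\beta\alpha,&\alpha\gamma&=q\,\ov t^{\,-1}\gamma\alpha,&
\gamma\beta&=\nu\,\beta\gamma,\\
\beta\delta&=q\,\ov t\,\delta\beta,&\gamma\delta&=qt^{-1}\delta\gamma,&
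\alpha\delta-\nu\,\delta\alpha&=t^{-1}(q-q^{-1})\,\beta\gamma .
\end{align*}
The cross relations are the following ones and their adjoints:
\begin{align*}
x^{A\ov B}u^A_D&=p\,z_{AB}\lambda_D\,u^A_Dx^{A\ov B},\\
x^{1\ov B}u^2_D&=p^{-1}z_{2B}\lambda_D
\bigl(u^2_Dx^{1\ov B}+(p^2-q^{-1})\,u^1_Dx^{2\ov B}\bigr),\\
x^{2\ov B}u^1_D&=p^{-1}z_{1B}\lambda_D
\bigl(u^1_Dx^{2\ov B}+(p^2-q)\,u^2_Dx^{1\ov B}\bigr).
\end{align*}
The second copy of $\cB$ commutes with the first copy of $\cA$, and
\[
(u^A_B)'\,x^j=\frac{\lambda_A}{\lambda_B}\,x^j\,(u^A_B)',\qquad
(x^{A\ov B})'\,x^j=\frac{|t|}{t\,p^2}\,
\frac{\lambda_A}{\ov{\lambda_B}}\,x^j\,(x^{A\ov B})' .
\]
For $t>0$ and $\lambda=\pm1$ these are the groups of \cite{Z}. The braiding of
the translations is scalar only when $\lambda=\pm1$.

\section{Appendix}

\subsection{The homomorphism $f$}\label{apf}

We use the following remark twice. If an invertible $2\times2$ matrix $m$ over
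an algebra satisfies $m_1m_2E=E$, then $E'm_1m_2=E'$. Indeed, in matrix
notation the two equations say that $Em^tE'$ is a right, respectively a left,
inverse of $m$.

Define $\pi^A_B\in\End\ov{\C^2}$ by
$X(e_B\ot\eta)=\pi^A_B\eta\ot e_A$. The first equation in (\ref{X}) says that
$\pi_1\pi_2E=E$. Hence $E'\pi_1\pi_2=E'$, that is,
$E'_{23}X_{12}X_{23}=E'_{12}$. From these two identities and their conjugates
we get
\begin{equation}\label{moves}
X_{12}X_{23}\,e_{12}=e_{23}\,X_{12}X_{23},\qquad
X_{23}X_{12}\,\wt e_{23}=\wt e_{12}\,X_{23}X_{12},
\end{equation}
and also $\omega^2X_{12}^{-1}X_{23}^{-1}\wt E_{12}=\wt E_{23}$.

Let $S=pI+p'e$ with arbitrary $p,p'\in\C$, and $T=X_{23}S_{12}$. Then
$T_{123}T_{234}=X_{23}X_{34}S_{12}S_{23}$. From $e_{23}E_{12}=E_{23}$ and
$e_{12}E_{23}=E_{12}$ we compute
\[
S_{12}S_{23}E_{12}=\bigl(p^2+p'^2-pp'(q+q^{-1})\bigr)E_{12}+pp'E_{23}.
\]
In view of (\ref{X}),
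\begin{equation}\label{kau}
T_{123}T_{234}E_{12}=E_{34}\quad\Longleftrightarrow\quad
p'=p^{-1}\ \mbox{ and }\ p^2=q^{\pm1}.
\end{equation}
So, for $S$ as in Section~4, $f$ respects the first relation in (\ref{lor}). By
the remark above it respects the second. The same computation for
$\wt S=\ov p^{\,-1}I+\ov p\,\wt e$ gives
\[
\wt T_{123}\wt T_{234}\wt E_{12}
=\omega^2\wt S_{23}\wt S_{34}X_{12}^{-1}X_{23}^{-1}\wt E_{12}=\wt E_{34},
\]
which takes care of the conjugate relations. The third relation in (\ref{lor})
is respected because, by (\ref{moves}),
\begin{align*}
\wt T_{123}T_{234}X_{12}&=\omega\,\wt S_{23}X_{34}\,X_{12}^{-1}S_{23}X_{12}
=\omega\,\wt S_{23}X_{34}X_{23}S_{12}X_{23}^{-1}\\
&=\omega\,X_{34}X_{23}\wt S_{34}S_{12}X_{23}^{-1}=X_{34}T_{123}\wt T_{234}.
\end{align*}
Thus $f$ is well defined.

On the generators, (\ref{yd}) says that $T$ and $\wt T$ are intertwiners. The
elements $a$ satisfying (\ref{yd}) form a subalgebra, so it holds for all $a$.
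Finally $W^{ij}_{ln}=f^i_n(h^j_l)$. Applying $f^i_k$ to the $(j,m)$ entry of
(\ref{yd}) gives $G(a)^{ij}_{nl}W^{nl}_{mk}=W^{ij}_{ln}G(a)^{ln}_{mk}$. \qed

\subsection{Size of the Minkowski algebra}\label{apC}

The dual of $\cC_n$ is the common kernel of the operators $P^{(-)}_{i,i+1}$,
$1\leq i<n$, on $(\C^2\ot\ov{\C^2})^{\ot n}$. Let
\[
Y\colon(\C^2)^{\ot n}\ot(\ov{\C^2})^{\ot n}\to(\C^2\ot\ov{\C^2})^{\ot n}
\]
be the product of copies of $X$ in which the $j$-th barred leg crosses the
$k$-th unbarred leg once for each $k>j$. The order of the crossings does not
matter, since two possible orders differ by exchanging factors acting on
disjoint legs.

Fix $i$, and leave to the end the crossing of the $i$-th barred leg with the
$(i+1)$-st unbarred one. Until then, the unbarred legs $i,i+1$ can be moved as
one block, and so can the barred legs $i,i+1$. The two blocks do not cross each
other. By (\ref{moves}),
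\[
Y^{-1}P^{(-)}_{i,i+1}Y=\cP'_i\ot\cQ_i+\cP_i\ot\cQ'_i ,
\]
where $\cP_i$ and $\cQ_i$ act on the legs $i,i+1$ of the respective groups.
This operator has the same kernel as $\cP_i\ot I-I\ot\cQ_i$. Consequently
$\dim\cC_n$ is the dimension of the space of $2^n\times2^n$ matrices $M$ with
$\cP_iM=M\cQ_i^t$ for all $i$. In particular it does not depend on $X$.

For the standard $E$ with $|q|=1$ one checks that $\cQ^t=\cP$. Our space is
then the commutant of the $\cP_i$. This is dual to the degree $n$ part of the
algebra with relations $\cP m_1m_2=m_1m_2\cP$, which is the usual algebra of
quantum $2\times2$ matrices. Its ordered monomials form a basis \cite{PaW}, so
the dimension is $\binom{n+3}{3}$.

For the Jordanian $E$, the substitution $e_1\mapsto-e_2$, $e_2\mapsto e_1$
takes $\cQ^t$ to $\cP$, so again we need the commutant of the $\cP_i$. Give the
term $e_1\ot e_1$ in $E$ a coefficient $s\in\C$, and adjust $E'$ accordingly.
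The involutions $I-2\cP_i$ define representations of the symmetric group which
depend continuously on $s$. These are all equivalent, and for $s=0$ we get the
permutation of legs. Its commutant, the $n$-th symmetric power of $\End\C^2$,
has dimension $\binom{n+3}{3}$. \qed

\subsection{The matrix $X$ on the unit circle}\label{apX}

In this subsection $a,b,c,d$ denote the $2\times2$ matrices
$\pi^1_1,\pi^1_2,\pi^2_1,\pi^2_2$ of Section~\ref{apf}. They satisfy
\[
ab=qba,\quad ac=qca,\quad bc=cb,\quad ad=I+qbc,\quad da=I+q^{-1}bc .
\]
Since $q^2\neq1$, taking traces gives $\tr(bc)=0$. If $a$ were singular, $bc$
would have the two distinct eigenvalues $-q$ and $-q^{-1}$, whose sum is not
zero. So $a$ is invertible. Then $b$ is similar to $qb$ and $c$ to $qc$, so $b$
and $c$ are nilpotent. As they commute, they are multiples of a single
nilpotent matrix. Hence $bc=0$ and $d=a^{-1}$.

Let $Z=\tau X\in\End\C^2\ot\End\ov{\C^2}$. For $i=1,2$, let $\cL_i$ be the
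space of matrices obtained in the $i$-th leg of $Z$ by applying functionals to
the other leg. Thus $\cL_2$ is spanned by $a,b,c,d$. By (\ref{X}) we have
$\ov Z=\omega^{-1}\tau Z\tau$, so $\cL_2=\ov{\cL_1}$.

If $b=c=0$, then $\cL_1$ consists of diagonal matrices. So does $\cL_2$, and
$Z$ is diagonal.

Otherwise there is a basis of $\ov{\C^2}$ in which $a=\diag(qs,s)$ and $b,c$
are strictly upper triangular. Then $\cL_2$ has a common eigenvector, and hence
so has $\cL_1$. Moreover $\cL_1$ contains $\diag(qs,(qs)^{-1})$ and
$\diag(s,s^{-1})$, and therefore all diagonal matrices. Its common eigenvector
can thus be taken to be $e_1$ or $e_2$. It follows that $a$ is triangular in
the standard basis too.

In both cases the diagonal entries of $Z$ are $z_{11},z_{12}$, which are the
eigenvalues of $a$, together with $z_{21}=z_{11}^{-1}$ and
$z_{22}=z_{12}^{-1}$. They satisfy $\ov{z_{AB}}=\omega^{-1}z_{BA}$. Put
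$z=z_{11}$ and $t=z_{11}/z_{12}$. Then $\ov z=\omega^{-1}z$ and
$z_{12}=\omega/\ov z$, so $t=|z|^2/\omega$. This gives $t^4>0$,
$\omega=|t|/t$ and $z^2=\ov t$. In the non-diagonal case $t=q^{\pm1}$, so that
$q^4=1$, which is excluded. Conversely, (\ref{X}) follows from (\ref{z}) by
substitution. \qed

\subsection{Shape of the braiding}\label{apPsi}

We prove Lemma~\ref{shape}. Taking adjoints in (G1) shows that $1$ and the
$x^j$ also form a basis of $\cB_1$ as a right $\cA$-module.

\medskip\noindent\emph{Proof of (i).}
Write $y^j=x^kn^j_k+w^j$ with $n^j_k,w^j\in\cA$. By (G2), for $n\in\cA$ we have
$\Delta(x^kn)\equiv x^kn_{(1)}\ot n_{(2)}$ modulo $\cA\ot\cB$. The equation for
$y$ then gives $\Delta n^j_k=n^j_k\ot1$, so $(n^j_k)$ is a numerical matrix.
The terms with $x$ in the second leg show that this matrix commutes with $h$.
Hence it is scalar, and $\Delta w=w\ot1+h\ot w$.

Decompose $w=\sum w_{ij}$ according to (A3). The components of the last
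equation in $\cA_{10}\ot\cA_{00}$ and $\cA_{01}\ot\cA_{00}$ give
$w_{10}=w_{01}=0$. The component in $\cA_{11}\ot\cA_{00}$ is
$w_{11}\ot1+h\ot w_{00}=0$. Therefore $w_{00}=c\in\C^4$ and $w_{11}=-hc$.

\medskip\noindent\emph{Proof of (ii).}
For $a,b\in\cA$ we have
\[
(a_{(1)}\ot1)\,\Psi(a_{(2)}\ot b_{(1)})\,(1\ot b_{(2)})
=\Delta(ab)=a_{(1)}b_{(1)}\ot a_{(2)}b_{(2)} .
\]
Solving for $\Psi$ with the antipode of $\cA$, as in \cite{Sch}, we find that
$\Psi=\tau$ on $\cA\ot\cA$.

By (G2), $\Psi(x\ot a)=\sum_ia_i\ot w_i$ with independent $a_i\in\cA$ and
columns $w_i\in\cB_1^{\,4}$. The second equation in (\ref{hex}) gives
$\Delta w_i=w_i\ot1+h\ot w_i$. By (i),
\[
x'a=\rho(a)\,x'+\xi^k(a)\,y_k'
\]
for some linear maps $\rho,\xi^k\colon\cA\to\cA$. The columns $x$ and $y_k$ are
linearly independent. So associativity and the first equation in (\ref{hex})
show that $\rho$ is a unital homomorphism, that
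$\Delta\rho=(\rho\ot\rho)\Delta$, and that
\[
\xi^k(ab)=\rho(a)\xi^k(b)+\xi^k(a)b,\qquad
\Delta\xi^k=(\rho\ot\xi^k+\xi^k\ot\id)\Delta .
\]

The self-adjointness of $\Delta x^j$ means that $x'^lh^j_l=h^j_lx'^l$, that is,
\[
\rho(h^j_l)\ot x^l+\xi^k(h^j_l)\ot(\delta^l_k-h^l_k)=h^j_l\ot x^l .
\]
The twenty elements $x^l$ and $\delta^l_k-h^l_k$ are linearly independent.
Hence $\rho(h)=h$ and $\xi^k(h)=0$.

The first of these equations gives
$u_1^{-1}\rho(u)_1=\ov u_2\,\rho(\ov u)_2^{-1}$. The two sides act in different
legs, so both are equal to $\gamma I$ for an invertible $\gamma\in\cA$. Thus
$\rho(u)=u\gamma$ and $\rho(\ov u)=\gamma^{-1}\ov u$. Since $\rho$ is
comultiplicative, $\gamma$ is group-like. By (A2), $\gamma=1$ and $\rho=\id$.

Now $\xi^k$ is a derivation. In the same way, $\xi^k(h)=0$ gives
$\xi^k(u)=u\zeta$ and $\xi^k(\ov u)=-\zeta\ov u$ for some $\zeta\in\cA$. The
formula for $\Delta\xi^k$ shows that $\zeta$ is primitive. By (A2), $\zeta=0$
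and $\xi^k=0$. So the first copy of $\cA$ commutes with all generators of the
second copy of $\cB$.

\medskip\noindent\emph{Proof of (iii).}
By (G2), $\Psi(b\ot x)\in\cB_1^{\,4}\ot\cB$. By (ii) and the first equation in
(\ref{hex}),
\[
(\Delta\ot\id)\Psi(b\ot x)=\Psi(b\ot x)_{13}+h\ot\Psi(b\ot x).
\]
So (i) applies to the first legs, and we obtain (\ref{bx}). By (G2), $\Theta$
preserves each $\cB_n$.

The subspace $\cA\ot\cB$ is stable under multiplication by the second copy of
$\cB$ from both sides, by (ii). Modulo this subspace, (\ref{bx}) reads
$b'x\equiv x\,\Theta(b)'$. Hence $\Theta$ is a unital homomorphism. Taking
adjoints gives
\[
x\,(b^*)'\equiv(\Theta(b)^*)'\,x\equiv x\,\Theta(\Theta(b)^*)' .
\]
Thus $\Theta(\Theta(b)^*)=b^*$, and $\Theta$ is bijective. Finally, apply the
second equation in (\ref{hex}) and the identity $(\id\ot\eps)\Psi=\eps\ot\id$
to $b\ot x$, and reduce the first leg modulo $\cA$. This gives
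$\Delta\Theta=(\Theta\ot\Theta)\Delta$ and $\eps\Theta=\eps$. \qed

\end{document}
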